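# The Lyapunov gap for Hitchin representations from the inequality $1+r\ge 2\sqrt r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Martin-Baillon proved that consecutive Lyapunov exponents of a Hitchin representation over a closed hyperbolic surface differ by at least $1$, and that all the gaps equal $1$ only for the uniformizing representation. We derive both statements from the positive boundary map by an elementary argument. Each gap is the mean of $\log_2(1+r)$ for an explicit positive function $r$, and $\log r$ has mean zero. The inequality $1+r\ge2\sqrt r$ then gives both the bound and its equality case.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H^2$ be a closed oriented surface of curvature $-1$, where $\Gamma\subset G=\mathrm{PSL}_2(\mathbb R)$. For $\rho:\Gamma\to \mathrm{SL}_d(\mathbb R)$, let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of the associated flat bundle over the geodesic flow, with respect to Liouville measure. Let $\tau:\mathrm{SL}_2(\mathbb R)\to\mathrm{SL}_d(\mathbb R)$ be the irreducible representation.

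**Theorem A** ([CM, Theorem 1.1]). *If $\rho$ is Hitchin, then*
$$\lambda_k-\lambda_{k+1}\ge1\qquad(1\le k\le d-1).$$
*Equality holds for every $k$ if and only if $\rho$ is conjugate in $\mathrm{GL}_d(\mathbb R)$ to $\tau\circ j$, where $j:\Gamma\to\mathrm{SL}_2(\mathbb R)$ is a lift of the uniformizing representation $\Gamma\hookrightarrow G$.*

**Theorem B** ([CM, Theorem 1.2]). *If $\rho$ is a $(1,1,2)$-hyperconvex Anosov representation, then $\lambda_1-\lambda_2\ge1$.*

### Previous proofs

For $d=2$, Theorem A is Thurston's inequality for the length of a random geodesic (see [W]). The general case is due to Costantini and Martin-Baillon, who give two proofs. Both start from the boundary map and the hyperconvexity of the representations $\wedge^k\rho$.

1. The first uses the $C^{1+\text{Hölder}}$ regularity of the limit curves [PSW] to build a foliated 3-manifold. It bounds a transverse exponent using a Hopf-type argument and Jensen's inequality. It does not give the equality case.
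2. The second combines the theorem that simple root entropies equal $1$ [PS, PSW] with the intersection inequality of thermodynamic formalism [BCLS]. Its equality case also uses length spectrum rigidity for Hitchin representations (see [BCS]).

These are the simplest proofs I know of. I have not been able to search the recent literature.

### What is new

The contribution is the proof, together with the exact formula
$$\lambda_k-\lambda_{k+1}=1+\int_{T^1X}\log_2\frac{1+r_k}{2\sqrt{r_k}}\,dm. \tag{1}$$
Here $m$ is the Liouville probability measure, and $r_k>0$ is a projective invariant of the four flags at the vertices of an ideal square.

The proof of Theorem A uses only the existence of the continuous positive boundary map and the ergodic theorem. It needs no regularity theory of limit curves, entropy, thermodynamic formalism, closed orbits or spectral rigidity. In the equality case we compute the limit curve directly.

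Some ingredients have familiar origins. Normalizing triples of flags is standard from [FG]. The quantity $r$ is the quasisymmetry ratio of Beurling and Ahlfors [BA]. Averaging a boundary invariant and applying convexity is in the spirit of Otal [O].

## 2. Background

### The geodesic flow

Write $\partial\mathbb H^2=\mathbb R\cup\{\infty\}$, and identify $T^1X$ with the compact space $M=\Gamma\backslash G$. We regard functions on $M$ as $\Gamma$-invariant functions on $G$. The measure $m$ is Haar measure, so it has full support and is invariant under right multiplication by $G$. In particular, it is invariant under the stabilizer of $\infty$,
$$B=\{s\mapsto \alpha s+\beta:\ \alpha>0,\ \beta\in\mathbb R\}.$$
The geodesic flow is $g\mapsto ga_t$, where $a_t(s)=e^ts$. The geodesic of $g$ runs from $g(0)$ to $g(\infty)$. We single out two elements of $B$:
$$a(s)=2s,\qquad n(s)=s+1.$$
They satisfy $an=n^2a$.

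### Exponents

Choose a continuous family of norms $\|\cdot\|_g$ on $\mathbb R^d$, for $g\in G$, with $\|\rho(\gamma)v\|_{\gamma g}=\|v\|_g$. The Lyapunov exponents are the growth rates $\lim_{t\to\infty}\frac1t\log\|v\|_{ga_t}$ for almost every $g$, counted with multiplicity. By compactness, they do not depend on the norms.

Let $L(g)\subset\mathbb R^d$ be a continuous $\rho$-equivariant family of lines with $L(ga_t)=L(g)$. Apply Birkhoff's theorem to $a=a_{\log2}$. Since the geodesic flow is ergodic, the growth rate on $L$ is almost everywhere equal to
$$\chi(L)=\int_M\log_2\frac{\|v\|_{ga}}{\|v\|_g}\,dm(g),\qquad 0\ne v\in L(g). \tag{2}$$
If $\mathbb R^d$ is the direct sum of $d$ such families, their growth rates are the Lyapunov exponents, in some order.

### Flags

Let $E^+$ be the full flag with subspaces $\langle e_1,\dots,e_k\rangle$, and let $E^-$ be the one with subspaces $\langle e_{d-k+1},\dots,e_d\rangle$. The invertible matrices fixing both are the diagonal ones.

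Let $U$ be the group of lower triangular matrices with diagonal entries $1$. It fixes $E^-$, and $u\mapsto uE^+$ is a homeomorphism from $U$ onto the set of flags transverse to $E^-$. The subdiagonal entries $u_{k+1,k}$ add when elements of $U$ are multiplied.

We use one fact about Hitchin representations.

**Boundary map theorem** (Labourie [L]; Fock–Goncharov [FG, Theorem 1.15]). *If $\rho$ is Hitchin, there is a continuous $\rho$-equivariant map $\xi=(\xi^k)_k$ from $\partial\mathbb H^2$ to the space of full flags of $\mathbb R^d$ that sends triples of distinct points to positive triples. That is, for distinct $x,y,z$,*
$$(\xi(x),\xi(y),\xi(z))=(FE^+,\ FuE^+,\ FE^-)$$
*for some $F\in\mathrm{GL}_d(\mathbb R)$ and some totally positive $u\in U$.*

Totally positive means that every minor not identically zero on $U$ is positive. We need only that **the subdiagonal entries of $u$ are nonzero**. This is the matrix form of the hyperconvexity condition from which both proofs in [CM] also start.

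## 3. The averaging lemma

**Lemma.** *Let $(g,s)\mapsto h_g(s)$ be a continuous real function on $M\times\mathbb R$. Suppose that each $h_g$ is injective, that $h_g(0)=0$ and $h_g(1)=1$, and that*
$$h_{gb}(s)=\frac{h_g(b(s))-h_g(b(0))}{h_g(b(1))-h_g(b(0))}\qquad\text{for all } b\in B. \tag{3}$$
*Then $r(g)=h_g(2)-1$ is positive, and*
$$\int_M\log_2h_g(2)\,dm=1+\int_M\log_2\frac{1+r}{2\sqrt r}\,dm\ \ge\ 1. \tag{4}$$
*If the left side equals $1$, then $h_g(s)=s$ for all $g$ and $s$.*

*Proof.* Each $h_g$ is continuous and injective with $h_g(0)<h_g(1)$, so it is strictly increasing. Hence $r>0$, and
$$c(g,b):=h_g(b(1))-h_g(b(0))>0\qquad(b\in B).$$
By (3), we have $c(g,bb')=c(g,b)\,c(gb,b')$. Since $m$ is $B$-invariant,
$$\Phi(b)=\int_M\log_2c(g,b)\,dm(g)$$
defines a homomorphism $B\to\mathbb R$. The relation $an=n^2a$ forces $\Phi(n)=0$. As $c(g,n)=r(g)$, this says
$$\int_M\log_2 r\,dm=0.$$
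Now (4) follows from $h_g(2)=1+r(g)$ and $1+r\ge2\sqrt r$.

If the left side of (4) equals $1$, then $r=1$ almost everywhere, and hence everywhere by continuity. So $h_{gb}(2)=2$ for all $g$ and $b$. Taking $b(s)=x+\ell s$ in (3) gives
$$h_g(x+2\ell)-h_g(x)=2\big(h_g(x+\ell)-h_g(x)\big)\qquad(x\in\mathbb R,\ \ell>0).$$
Thus $h_g$ preserves midpoints. It is continuous and fixes $0$ and $1$, so it is the identity. ∎

## 4. Proof of Theorem A

### Step 1. A frame for each unit tangent vector

For each $g\in G$ there is a matrix $F(g)$ with $|\det F(g)|=1$, unique up to sign, such that
$$\xi(g(0))=F(g)E^+,\qquad \xi(g(\infty))=F(g)E^-,\qquad \xi(g(1))=F(g)uE^+,$$
where $u\in U$ has all its subdiagonal entries equal to $1$.

To see this, start with $F$ and $u$ from the boundary map theorem. The first two conditions allow exactly the replacements $F\to FD$, where $D=\mathrm{diag}(D_1,\dots,D_d)$ is invertible. Such a replacement multiplies the nonzero number $u_{k+1,k}$ by $D_k/D_{k+1}$. The third condition therefore determines $D$ up to a scalar, and $|\det F(g)|=1$ determines that scalar up to sign.

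The $k$-th column of $F(g)$ spans the line
$$L_k(g)=\xi^k(g(0))\cap\xi^{d-k+1}(g(\infty)).$$
These lines and the rescaling above vary continuously, so $\pm F(g)$ is continuous in $g$. Uniqueness gives $F(\gamma g)=\pm\rho(\gamma)F(g)$ for $\gamma\in\Gamma$.

For $s\in\mathbb R$, the flag $\xi(g(s))$ is transverse to $\xi(g(\infty))$. We can therefore define $u_g(s)\in U$ and $h^k_g(s)\in\mathbb R$ by
$$\xi(g(s))=F(g)\,u_g(s)E^+,\qquad h_g^k(s)=u_g(s)_{k+1,k}.$$
Both are continuous functions on $M\times\mathbb R$. By construction, $u_g(0)=I$, $h^k_g(0)=0$ and $h^k_g(1)=1$.

### Step 2. Changing the frame

Let $x<y$, and let $b\in B$ be the element with $b(0)=x$ and $b(1)=y$. Both $F(gb)$ and $F(g)u_g(x)$ send $(E^+,E^-)$ to $(\xi(g(x)),\xi(g(\infty)))$. Hence
$$F(gb)=F(g)\,u_g(x)\,D \tag{5}$$
for an invertible diagonal matrix $D=D(g,b)$. Writing the flag $\xi(gb(s))$ in both frames, and using $D^{-1}E^+=E^+$, we get
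$$u_g(b(s))=u_g(x)\,D\,u_{gb}(s)\,D^{-1}. \tag{6}$$
The $(k+1,k)$ entry of this identity is
$$h_g^k(b(s))=h_g^k(x)+\frac{D_{k+1}}{D_k}\,h^k_{gb}(s).$$
Setting $s=1$ gives
$$\frac{D_{k+1}}{D_k}=h^k_g(y)-h^k_g(x). \tag{7}$$
The left side is nonzero, so $h^k_g$ is injective. The last two identities together give (3). Thus each $h^k$ satisfies the hypotheses of the Lemma.

### Step 3. The gaps

Use the norms $\|v\|_g=|F(g)^{-1}v|$, where $|\cdot|$ is the Euclidean norm. The lines $L_1,\dots,L_d$ are continuous, equivariant and constant along geodesics, and their direct sum is $\mathbb R^d$.

Take $b=a$ in Step 2, so that $x=0$ and $y=2$. By (5), the vector $v=F(g)e_k\in L_k(g)$ has $\|v\|_g=1$ and $\|v\|_{ga}=1/|D_k|$. By (2), (7) and the Lemma,
$$\chi(L_k)-\chi(L_{k+1})=\int_M\log_2h^k_g(2)\,dm\ \ge\ 1.$$
In particular, the numbers $\chi(L_k)$ are in decreasing order, so $\chi(L_k)=\lambda_k$. This proves the inequalities. It also proves formula (1), with $r_k(g)=h^k_g(2)-1$.

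### Step 4. Equality

We realize $\tau$ by the identity $\tau(A)\nu(w)=\nu(Aw)$ for $A\in\mathrm{SL}_2(\mathbb R)$ and $w\in\mathbb R^2$, where
$$\nu(p,q)=(q^{d-1},\,pq^{d-2},\,\dots,\,p^{d-1}).$$
Thus the Veronese curve $s\mapsto[1:s:\dots:s^{d-1}]$ is $\tau$-equivariant.

Suppose that all the gaps equal $1$. By the Lemma, $h^k_g(s)=s$ for all $k$, $g$ and $s$. Fix $g$, and take $y=x+\varepsilon$ in Step 2. By (7), $D$ is proportional to $\mathrm{diag}(1,\varepsilon,\dots,\varepsilon^{d-1})$. So conjugation by $D$ multiplies the $i$-th diagonal below the main one by $\varepsilon^i$.

The matrix $u_{gb}(1)$ has subdiagonal entries $1$, and it is bounded independently of $b$ because $M$ is compact. Hence (6) at $s=1$ gives
$$u_g(x+\varepsilon)=u_g(x)\big(I+\varepsilon N+O(\varepsilon^2)\big)\qquad(\varepsilon\downarrow0),$$
where $N$ has subdiagonal entries $1$ and all other entries $0$. The continuous function $s\mapsto u_g(s)e^{-sN}$ therefore has right derivative zero everywhere, so it is constant. Thus $u_g(s)=e^{sN}$. Taking $g=\mathrm{id}$ and reading off the first column, we find
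$$\xi^1(s)=F(\mathrm{id})\Big[1:s:\frac{s^2}{2!}:\dots:\frac{s^{d-1}}{(d-1)!}\Big].$$

After conjugating $\rho$, we may therefore assume that $\xi^1$ is the Veronese curve. Fix a lift $j$ of $\Gamma\hookrightarrow G$. The curve is equivariant under both $\rho$ and $\tau\circ j$, so $\tau(j(\gamma))^{-1}\rho(\gamma)$ fixes it pointwise. Any $d+1$ points of the curve are in general position, by the Vandermonde determinant. This matrix is therefore a real scalar $\eta(\gamma)$, and $\eta$ is a character with $\eta^d=1$.

If $d$ is odd, then $\eta=1$ and $\rho=\tau\circ j$. If $d$ is even, then $\tau(-I)=-I$, so $\rho=\tau\circ(\eta j)$, and $\eta j$ is another lift of $\Gamma\hookrightarrow G$.

Conversely, suppose $\rho=\tau\circ j$. Use the norms $\|v\|_g=|\tau(\tilde g)^{-1}v|$, where $\tilde g\in\mathrm{SL}_2(\mathbb R)$ is either lift of $g$. Since $a_t$ lifts to $\mathrm{diag}(e^{t/2},e^{-t/2})$, we have
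$$\|\tau(\tilde g)e_k\|_{ga_t}=e^{(d+1-2k)t/2}.$$
So $\lambda_k=(d+1-2k)/2$, and every gap equals $1$. Conjugation does not change the exponents, so Theorem A is proved. ∎

## 5. Proof of Theorem B

This section is not needed for Theorem A. It shows that the same Lemma gives the other gap theorem of [CM].

A representation that is $1$-Anosov and $2$-Anosov has continuous equivariant boundary maps $\xi^1\subset\xi^2$ and $\xi^{d-2}\subset\xi^{d-1}$ with the following properties, for $p=1,2$.

* For $x\neq z$, we have $\xi^p(x)\oplus\xi^{d-p}(z)=\mathbb R^d$.
* Along the geodesic flow, nonzero vectors of $\xi^p(g(0))$ grow uniformly exponentially faster than those of $\xi^{d-p}(g(\infty))$.

This is the flow description of the Anosov property [L, GW]. See [BPS, Propositions 4.6 and 4.9] for its derivation from the singular value definition. The representation is *$(1,1,2)$-hyperconvex* if, in addition,
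$$(\xi^1(x)\oplus\xi^1(y))\cap\xi^{d-2}(z)=0\qquad\text{for all distinct }x,y,z.$$

Put
$$L_1(g)=\xi^1(g(0)),\qquad L_2(g)=\xi^2(g(0))\cap\xi^{d-1}(g(\infty)).$$
The two properties above give $\mathbb R^d=L_1(g)\oplus L_2(g)\oplus\xi^{d-2}(g(\infty))$, with $\chi(L_1)=\lambda_1$ and $\chi(L_2)=\lambda_2$.

For $z\in\partial\mathbb H^2$, remove the point $\xi^{d-1}(z)/\xi^{d-2}(z)$ from the projective line $\mathbb P(\mathbb R^d/\xi^{d-2}(z))$. What remains is an affine line $A_z$. For $x\ne z$, transversality shows that $\xi^1(x)$ projects to a point $P_z(x)\in A_z$. Hyperconvexity says that $P_z$ is injective. With $z=g(\infty)$, define the affine ratio
$$h_g(s)=\frac{P_z(g(s))-P_z(g(0))}{P_z(g(1))-P_z(g(0))}.$$
This is continuous on $M\times\mathbb R$, is injective in $s$, and fixes $0$ and $1$. It satisfies (3) because $gb(\infty)=g(\infty)$ for $b\in B$. So the Lemma applies.

Choose nonzero $v_i\in L_i(g)$ with $[v_1+v_2]=P_z(g(1))$. This pair is unique up to a common scalar, so $q(g)=\|v_1\|_g/\|v_2\|_g$ is a positive continuous function on $M$.

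The map $y\mapsto[v_1+yv_2]$ is an affine parametrization of $A_z$, so $P_z(g(2))=[v_1+h_g(2)v_2]$. The pair attached to $ga$ is therefore $(v_1,h_g(2)v_2)$. It follows that
$$\log_2\frac{\|v_1\|_{ga}}{\|v_1\|_g}-\log_2\frac{\|v_2\|_{ga}}{\|v_2\|_g}=\log_2h_g(2)+\log_2q(ga)-\log_2q(g).$$
Integrate over $M$. The last two terms cancel by invariance of $m$, so (2) and the Lemma give
$$\lambda_1-\lambda_2=\int_M\log_2h_g(2)\,dm\ge1.\qquad∎$$
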